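\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{questions}[theorem]{Questions}
\newtheorem*{problem*}{Problem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Fz}{\mathbb{F}}
\newcommand{\Dz}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mfc}{\mathfrak{c}}
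\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On discrete subsets of homogeneous non-Hausdorff manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve both forms of a problem of Baillif and Gabard on discrete subsets of homogeneous non-Hausdorff manifolds. In ZFC, we construct such manifolds, in every positive dimension, in which all closed discrete subsets are countable. Assuming the continuum hypothesis, we construct such manifolds, in every dimension at least two, which are hereditarily separable and in which each point is inseparable from exactly one other point. Combined with a theorem of Baillif, this shows that the existence of a homogeneous non-Hausdorff manifold without uncountable discrete subsets is independent of ZFC.
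\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.3cm}

\section{Introduction}

Manifolds which fail to be Hausdorff appear in topology, geometry and mathematical physics, for instance as leaf spaces of foliations, as spaces of germs and as models of space-time (see \cite{HR,Haj,OC} and \cite[Chapter~9]{Gau}). A connected Hausdorff manifold is always homogeneous, i.e., its homeomorphisms act transitively. Familiar non-Hausdorff manifolds, such as the line with two origins, are not homogeneous, because the Hausdorff property fails only at exceptional points. This is no accident: a homogeneous manifold is Hausdorff as soon as it is Lindel\"of \cite{BG}, or merely metaLindel\"of \cite{GGG}. On the other hand, Baillif and Gabard \cite{BG} showed that homogeneous non-Hausdorff manifolds exist. Their everywhere doubled line is even separable, but the points added to the line form an uncountable closed discrete set. This led them to the following problem, which we quote from \cite[Problem~1]{Bai}.

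\begin{problem*}[{\cite[Problem~4.4]{BG}}]
Is there a homogeneous non-Hausdorff manifold without a (closed) uncountable discrete subset?
\end{problem*}

There are two questions here, according to whether the subset is required to be closed. A manifold has no uncountable discrete subset if and only if it is hereditarily separable. So the second question is a counterpart of the classical question whether hereditarily separable Hausdorff manifolds are metrisable, which was shown to be independent of ZFC by Rudin and Zenor \cite{RZ} and Szentmikl\'ossy \cite{Sze}. The closest previous work is the recent study \cite{Bai} of Baillif, which grew out of the problem above. He weakens homogeneity to the condition of being everywhere non-Hausdorff, meaning that each point is inseparable from some other point. He proves that hereditarily separable manifolds of this kind exist under the continuum hypothesis (CH) and do not exist under Martin's axiom $\mathrm{MA}(\omega_1)$. To our knowledge, both questions have remained open for homogeneous manifolds.

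In this paper we answer both of them. Our results can be summarised as follows.
\begin{itemize}
    \item For closed discrete subsets, the answer is positive in ZFC, in every positive dimension.
    \item For arbitrary discrete subsets, the answer is positive under CH, in every dimension at least two. In view of \cite{Bai}, this form of the problem is therefore independent of ZFC.
    \item Under CH, we refine the topology of the $2$-sphere to a locally compact, hereditarily separable topology which is locally that of the Cantor set, in such a way that the maps which are homeomorphisms for both topologies still act transitively.
\end{itemize}

We now give the precise statements. Throughout, a manifold is a connected space which is locally homeomorphic to some $\Rz^n$; no separation or countability axiom is assumed. Two distinct points are called twins if they do not have disjoint neighbourhoods. Our first main result needs no additional set-theoretic hypothesis.

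\begin{introtheorem}[see Theorem~\ref{thm:closed} and Corollary~\ref{cor:products}]
\label{thm:A}
For every $n \geq 1$, there is a homogeneous non-Hausdorff $n$-manifold in which every closed discrete subset is countable.
\end{introtheorem}

Closed discrete subsets of Lindel\"of spaces are countable, so Theorem~\ref{thm:A} shows that the theorem of Baillif and Gabard on Lindel\"of manifolds does not extend to this weaker property. Moreover, ``countable'' cannot be improved to ``finite'', because an everywhere non-Hausdorff manifold always contains an infinite closed discrete subset \cite{Bai}.

Our second main result concerns arbitrary discrete subsets.

\begin{introtheorem}[see Theorem~\ref{thm:HS} and Corollary~\ref{cor:products}]
\label{thm:B}
Assume CH. For every $n \geq 2$, there is a homogeneous, hereditarily separable $n$-manifold in which every point has exactly one twin.
\end{introtheorem}

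\begin{introcor}[see Corollary~\ref{cor:independent}]
\label{cor:C}
For every $n \geq 2$, the existence of a homogeneous non-Hausdorff $n$-manifold without an uncountable discrete subset is independent of ZFC.
\end{introcor}

The negative half of Corollary~\ref{cor:C} is Baillif's theorem under $\mathrm{MA}(\omega_1)$. The proofs of Theorems~\ref{thm:A} and \ref{thm:B} do not depend on \cite{Bai}.

Our manifolds are spaces of germs of discontinuous functions on the line or on the sphere. Discrete subsets are destroyed by transfinite recursion, where each new point is made a limit of prescribed old points. This idea is well known. For Theorem~\ref{thm:A} we use it as in van Douwen's refinement of the real line \cite{vD}, and for Theorem~\ref{thm:B} as in the Kunen line \cite{JKR}. Homogeneity has been built into a construction of the latter kind by de la Vega and Kunen \cite{dlVK}, who obtained a compact homogeneous S-space.

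The difficulty in our setting is that the symmetries have to be homeomorphisms of a connected manifold. Such maps have fixed points which cannot be removed by small perturbations, and the germs placed at a fixed point must be invariant under its stabiliser. This conflicts with the freedom needed in the recursion. On the line, we build all symmetries from dyadic affine maps, so that only the rational points have stabilisers, and we treat these points first. On the sphere, the key step is Proposition~\ref{prop:free}. It enlarges a countable group of symmetries in such a way that all new fixed points lie in the part of the sphere which has already been treated.

The paper is organised as follows. In \S~\ref{s:Pre} we collect the classical results we need, and in \S~\ref{s:Germ} we construct manifolds of germs. \S~\ref{s:Closed} contains the one-dimensional example for Theorem~\ref{thm:A}. In \S~\ref{s:Layers} we study dense families of Cantor sets in the sphere and their symmetries. This is applied in \S~\ref{s:HS} to obtain the surface for Theorem~\ref{thm:B}. In \S~\ref{s:Ex} we pass to higher dimensions and deduce Corollary~\ref{cor:C}.

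\section{Preliminaries}
\label{s:Pre}

We write $\Fz_2$ for the field with two elements, $1_K$ for the $\Fz_2$-valued indicator function of a set $K$, and $\mfc$ for the cardinality of the continuum. A subset of a space is discrete if it is discrete in the subspace topology. A space is hereditarily separable if all its subspaces are separable. A Cantor set is a non-empty, compact, metrisable, zero-dimensional space without isolated points. Any two Cantor sets are homeomorphic, by a homeomorphism with a prescribed value at a given point.

The following observation is also made in \cite{Bai}.

\begin{lemma}
\label{lem:spread}
A manifold is hereditarily separable if and only if it has no uncountable discrete subset.
\end{lemma}

\begin{proof}
An uncountable discrete subspace is not separable. Conversely, let $Y$ be a non-separable subspace. Choose a maximal disjoint family of non-empty, separable, open subsets of $Y$. As $Y$ is locally second countable, the union of this family is dense in $Y$. Hence the family is uncountable, and picking one point from each member gives an uncountable discrete set.
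\end{proof}

We equip the sphere $S^2$ with its round metric $d$, and use the convention $\dist(p,\emptyset) = \infty$. The topology of uniform convergence on $\Homeo(S^2)$ is induced by the complete metric
\[
 \rho(h,k) \coloneqq \max_p d(h(p),k(p)) + \max_p d(h^{-1}(p),k^{-1}(p)).
\]
A disc is a subset homeomorphic to the closed unit disc. A tolerance on an open set $U$ is a continuous function $U \to (0,\infty)$. We will use the following classical facts.

\begin{enumerate}[label=(F\arabic*)]
    \item \label{F:cover} Every Cantor set in $S^2$ is covered by the interiors of finitely many pairwise disjoint discs of arbitrarily small diameter \cite[\S~13]{Moi}.
    \item \label{F:tame} Every homeomorphism between two Cantor sets in the interior of a disc extends to a homeomorphism of the disc which is the identity on the boundary. This is the tameness of planar Cantor sets (see \cite[\S~13]{Moi}).
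    \item \label{F:dim} If $Z \subseteq S^2$ is a countable union of compact zero-dimensional sets, then $Z$ is zero-dimensional, and $S^2$ has a basis of open sets whose boundaries do not meet $Z$ \cite[Theorems~1.3.1 and 1.2.11]{Eng}.
    \item \label{F:smooth} Let $\varphi \colon U \to U'$ be a homeomorphism between open subsets of $S^2$, and let $\eps$ be a tolerance on $U$. There is a diffeomorphism $\psi \colon U \to U'$ with $d(\psi(p),\varphi(p)) < \eps(p)$ for all $p \in U$ \cite[Theorem~6.3]{Mun}. We can arrange that all fixed points of $\psi$ are hyperbolic, and hence isolated. This follows from jet transversality and the openness of the set of diffeomorphisms in the strong topology \cite[Chapters~2 and 3]{Hir}.
    \item \label{F:stable} Let $y$ be a hyperbolic fixed point of such a diffeomorphism $\psi$. For $g = \psi$ or for $g = \psi^{-1}$, there are arbitrarily small submanifolds $W \ni y$ of positive dimension such that $g(W) \subseteq W$ and $g^n \to y$ uniformly on $W$. This is the stable manifold theorem \cite[\S~6.2]{KH}.
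\end{enumerate}

\section{Construction of manifolds of germs}
\label{s:Germ}

Let $X$ be a second countable Hausdorff manifold. Given an arbitrary function $f \colon X \to \Fz_2$, we write $[f]_x$ for its germ at $x$ and set $\sigma_f(x) \coloneqq [f]_x$. Let $E(X)$ be the set of all such germs, with the topology whose basic open sets are the $\sigma_f(U)$ for $U \subseteq X$ open. Then each $\sigma_f \colon X \to E(X)$ is an open embedding, and the projection $E(X) \to X$ is continuous. Every $h \in \Homeo(X)$ induces a homeomorphism $h_*$ of $E(X)$, given by $h_*[f]_x \coloneqq [f \circ h^{-1}]_{h(x)}$.

\begin{definition}
Let $\cS$ be a group, under point-wise addition, of functions $X \to \Fz_2$ each of which vanishes on a dense open set. We define $M(\cS) \coloneqq \bigcup_{f \in \cS} \sigma_f(X) \subseteq E(X)$. The set $\{ [f]_x \colon f \in \cS \}$ is called the stalk at $x$. A symmetry of $\cS$ is a homeomorphism $h$ of $X$ with $h_*(M(\cS)) = M(\cS)$.
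\end{definition}

\begin{lemma}
\label{lem:germs}
Let $\cS$ be as above.
\begin{enumerate}[label=(\roman*)]
    \item $M(\cS)$ is a manifold of the same dimension as $X$.
    \item Two distinct points of $M(\cS)$ are twins if and only if they lie in the same stalk. In particular, $M(\cS)$ is not Hausdorff if $\cS \neq \{0\}$.
    \item If the symmetries of $\cS$ act transitively on $X$, then $M(\cS)$ is homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\sigma_f(X)$ are open copies of $X$. For $f, g \in \cS$, the maps $\sigma_f$ and $\sigma_g$ agree on a dense open set. In particular, each $\sigma_f(X)$ meets $\sigma_0(X)$, which gives (i). It also follows that $\sigma_f(U) \cap \sigma_g(U) \neq \emptyset$ for every non-empty open set $U$, so that distinct points of one stalk are twins. Points in different stalks are separated by means of the projection to $X$. This proves (ii). For (iii), note that for every $g \in \cS$, the map $[f]_x \mapsto [f+g]_x$ is a homeomorphism of $M(\cS)$. These maps act transitively on each stalk, and the symmetries permute the stalks transitively.
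\end{proof}

\section{Closed discrete subsets}
\label{s:Closed}

In this section we take $X = \Rz$. Let $\Dz \coloneqq \Zz[1/2]$, and let $\Gamma$ be the group of all maps $t \mapsto 2^k t + a$ with $k \in \Zz$ and $a \in \Dz$. The set $\Dz$ is a single $\Gamma$-orbit. The stabiliser of an irrational point is trivial. The stabiliser of a rational point $x$ is infinite cyclic: it embeds into $\Zz$ via $k$, and $(2^k-1)x \in \Dz$ for some $k \geq 1$.

\subsection{Germs at dyadic points}

For $k \geq 1$, let $\beta_k \in \Gamma$ be given by $\beta_k(t) \coloneqq 2^{-k} + 2^{-k-1} t$. The intervals $\beta_k([0,1])$ are pairwise disjoint, lie in $(0,1)$ and converge to $0$. Define subsets of $\Dz \cap [0,1]$ by
\[
 L_0 \coloneqq \{0\}, \qquad L_{n+1} \coloneqq \bigcup_{k \geq 1} \beta_k(L_n).
\]
The sets $L_n$ are pairwise disjoint, and $L_1 = \{ 2^{-k} \colon k \geq 1 \}$. Set $e_n \coloneqq [1_{L_n}]_0$. For $x \in \Dz$, let $e_n(x)$ be the translate of $e_n$ to $x$. Since $2\beta_{k+1} = \beta_k$, the sets $2L_n$ and $L_n$ agree near $0$. Hence $e_n$ is invariant under the stabiliser of $0$, and therefore $\gamma_* e_n(x) = e_n(\gamma(x))$ for all $\gamma \in \Gamma$ and $x \in \Dz$.

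\begin{lemma}
\label{lem:model}
The germ of $1_{L_n}$ at $t \in \Rz$ is $e_{n-m}(t)$ if $t \in L_m$ for some $m \leq n$, and it is zero otherwise. In particular, the closure of $L_n$ is countable.
\end{lemma}

\begin{proof}
We proceed by induction on $n$, the case $n = 0$ being clear. Consider $L_{n+1}$. At $t = 0$, the claim holds by definition. Outside the closed set $\{0\} \cup \bigcup_k \beta_k([0,1])$, the germ is zero. Finally, let $t = \beta_k(s)$ with $s \in [0,1]$. Then $L_{n+1}$ agrees with $\beta_k(L_n)$ near $t$, and $t \in L_{m+1}$ if and only if $s \in L_m$. So the claim follows from the induction hypothesis and $\Gamma$-equivariance.
\end{proof}

We call an increasing homeomorphism $\varphi$ between two intervals $\Gamma$-linear at $t$ if it agrees with an element of $\Gamma$ on $[t,t+\delta)$ for some $\delta > 0$. We call it $\Gamma$-linear if this holds at every point of its domain. The next lemma is familiar from the theory of Thompson's groups \cite{CFP}.

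\begin{lemma}
\label{lem:PL}
Suppose that $I$ and $I'$ are both open intervals, or that $I = [u,v)$ and $I' = [u',v')$ with $u, u' \in \Dz$ and $v, v' \in \Rz \cup \{\infty\}$. Then there is a $\Gamma$-linear homeomorphism $I \to I'$.
\end{lemma}

\begin{proof}
First assume that we are in the second case and that $v, v' \in \Dz$. Then both intervals are finite disjoint unions of intervals $[a,a+2^k)$ with $a \in \Dz$. By halving pieces, we make the two numbers of pieces equal, and then we match the pieces in order by elements of $\Gamma$. In general, cut $I$ and $I'$ along sequences of dyadic points which converge to the missing endpoints, and apply this to each piece.
\end{proof}

\subsection{Germs at arbitrary points}

Our next task is to spread the germs $e_n$ over the whole line.

\begin{proposition}
\label{prop:frames}
There are increasing homeomorphisms $h_x$ of $\Rz$, for $x \in \Rz$, with $h_x(0) = x$, such that the germs $e_n(x) \coloneqq (h_x)_* e_n$ have the following properties.
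\begin{enumerate}[label=(\roman*)]
    \item For $x \in \Dz$, they are the germs defined above.
    \item We have $(h_x)_* e_n(t) = e_n(h_x(t))$ for all $x, t \in \Rz$ and all $n$.
    \item If $A \subseteq \Rz$ is countable with uncountable closure, then there is $x \in \Rz$ such that $h_x(2^{-j}) \in A$ for infinitely many $j \geq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat one $\Gamma$-orbit at a time. Once $h_x$ is defined for one representative $x$ of an orbit, we choose, for every other point $y$ of that orbit, some $\gamma_y \in \Gamma$ with $\gamma_y(x) = y$, and we set $h_y \coloneqq \gamma_y \circ h_x$. All our maps will satisfy
\begin{equation}
\label{e:dyadic}
 h_x(2^{-j}) \in \Dz \quad \text{for infinitely many } j \geq 1.
\end{equation}
It suffices to check this for the representatives. For the orbit $\Dz$, we take $h_0 \coloneqq \id$ and let the $\gamma_y$ be translations. This gives (i).

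Let us treat the other rational orbits. Let $x$ be a representative, and let $\gamma$ be the generator of its stabiliser with slope less than $1$. Choose a dyadic number $b > x$ and a $\Gamma$-linear homeomorphism $\varphi \colon [1/2,1) \to [\gamma(b),b)$. Put $h_x(0) \coloneqq x$ and
\[
 h_x(2^{-j} t) \coloneqq \gamma^j(\varphi(t)) \qquad \text{for } j \geq 0, \ t \in [1/2,1).
\]
Complete $h_x$ by $\Gamma$-linear homeomorphisms $(-\infty,0) \to (-\infty,x)$ and $[1,\infty) \to [b,\infty)$. Then $h_x$ satisfies \eqref{e:dyadic} and is $\Gamma$-linear at every $t \neq 0$. Moreover,
\begin{equation}
\label{e:conj}
 \gamma(h_x(t)) = h_x(t/2) \qquad \text{for all } t \in [0,1).
\end{equation}

Next we explain how to treat the orbit of an irrational point $x$. Suppose that we are given a sequence $b_1 > b_2 > \dotsb$ of points which have already been treated, such that $b_j \to x$, and such that $b_1$ and infinitely many other terms are dyadic. Fix $j \geq 1$ and write $a \coloneqq b_{j+1}$. By \eqref{e:dyadic}, there is $i > j+1$ such that $h_a(2^{-i})$ is dyadic and less than $b_j$. Define
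\begin{equation}
\label{e:glue}
 h_x(t) \coloneqq h_a(t - 2^{-j-1}) \qquad \text{for } t \in [2^{-j-1}, 2^{-j-1} + 2^{-i}),
\end{equation}
and let $h_x$ be a $\Gamma$-linear homeomorphism from $[2^{-j-1} + 2^{-i}, 2^{-j})$ onto $[h_a(2^{-i}), b_j)$. Having done this for all $j$, put $h_x(0) \coloneqq x$, and complete $h_x$ by $\Gamma$-linear homeomorphisms $(-\infty,0) \to (-\infty,x)$ and $[1/2,\infty) \to [b_1,\infty)$. Then $h_x(2^{-j}) = b_j$ for all $j \geq 1$, so that \eqref{e:dyadic} holds.

It remains to specify the order of the irrational orbits and the sequences $(b_j)$. Enumerate $\Rz$ as $(y_\alpha)_{\alpha < \mfc}$. List the countable subsets of $\Rz$ with uncountable closure as $(A_\alpha)_{\alpha < \mfc}$, each of them occurring $\mfc$ times. Let $P_\alpha \supseteq \Qz$ be the set of points treated before stage $\alpha$. We treat at most two orbits at each stage, so $P_\alpha$ has cardinality less than $\mfc$.

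Suppose first that $A_\alpha \subseteq P_\alpha$. The closure of $A_\alpha$ has cardinality $\mfc$. Apart from the countably many left endpoints of its complementary intervals, each of its points is the limit of a strictly decreasing sequence in $A_\alpha$. So we can choose such a limit $x \notin P_\alpha$. Interlace the sequence with dyadic numbers to obtain $(b_j)$, and treat the orbit of $x$. After this, and also when $A_\alpha \not\subseteq P_\alpha$, check whether $y_\alpha$ has been treated. If not, treat its orbit using any dyadic sequence decreasing to $y_\alpha$. In the end, every point has been treated. As $\mfc$ has uncountable cofinality, every countable set is contained in $P_\alpha$ for all large $\alpha$. This proves (iii).

Let us prove (ii). Each germ $e_n(t)$ vanishes to the left of $t$. Hence its image under an increasing homeomorphism only depends on the restriction of that homeomorphism to $[t,t+\delta)$, for any $\delta > 0$. For every representative $x$, the germs $e_n(x)$ are fixed by the stabiliser of $x$. Indeed, we have already seen this for $x = 0$, it follows from the case $x = 0$ and \eqref{e:conj} for the other rational representatives, and it is trivial for irrational $x$. Therefore
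\begin{equation}
\label{e:equiv}
 \gamma_* e_n(t) = e_n(\gamma(t)) \qquad \text{for all } \gamma \in \Gamma, \ t \in \Rz.
\end{equation}
Now we argue by induction along the order in which the orbits were treated. By \eqref{e:equiv}, it is enough to consider a representative $x$. For $t = 0$, the identity in (ii) is the definition of $e_n(x)$. If $h_x$ is $\Gamma$-linear at $t$, it follows from \eqref{e:equiv}. At all remaining points $t$, the map $h_x$ is given on some $[t,t+\delta)$ by \eqref{e:glue}. There the identity follows from \eqref{e:equiv} and the induction hypothesis for $h_a$.
\end{proof}

\begin{theorem}
\label{thm:closed}
There is a homogeneous non-Hausdorff $1$-manifold $M$ such that every uncountable subset of $M$ contains a convergent sequence of pairwise distinct points. In particular, every closed discrete subset of $M$ is countable.
\end{theorem}

\begin{proof}
Let $h_x$ be as in Proposition~\ref{prop:frames}, and set $f_{x,n} \coloneqq 1_{h_x(L_n)}$. By Lemma~\ref{lem:model}, each $f_{x,n}$ vanishes on a dense open set. Let $\cS$ be the group generated by these functions and $M \coloneqq M(\cS)$. By Lemma~\ref{lem:model} and Proposition~\ref{prop:frames}~(ii), the germ of $f_{x,n}$ at any point $y$ is either zero or one of the $e_m(y)$. Also, $[f_{y,n}]_y = e_n(y)$. Thus the stalk at $y$ is the span of the $e_n(y)$, $n \geq 0$. It now follows from Proposition~\ref{prop:frames}~(ii) that every $h_x$ is a symmetry of $\cS$. As $h_x(0) = x$, Lemma~\ref{lem:germs} shows that $M$ is a homogeneous non-Hausdorff $1$-manifold.

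Let $Y \subseteq M$ be uncountable. There are a finite set $N$ of non-negative integers and an uncountable set $S \subseteq \Rz$ such that $v(y) \coloneqq \sum_{n \in N} e_n(y)$ lies in $Y$ for all $y \in S$. Let $A$ be a countable dense subset of $S$. By Proposition~\ref{prop:frames}~(iii), there is $x$ such that $b_j \coloneqq h_x(2^{-j})$ lies in $A$ for infinitely many $j$. Put $f \coloneqq \sum_{n \in N} f_{x,n+1}$. Since $2^{-j} \in L_1$, Lemma~\ref{lem:model} and Proposition~\ref{prop:frames}~(ii) give
\[
 [f]_{b_j} = \sum_{n \in N} (h_x)_* e_n(2^{-j}) = v(b_j).
\]
The points $[f]_{b_j}$ are pairwise distinct and converge to $[f]_x$, and infinitely many of them lie in $Y$. This proves the first claim. The second follows because a closed discrete set has no accumulation point.
\end{proof}

\section{Layers of Cantor sets and their symmetries}
\label{s:Layers}

In this section and the next, $X = S^2$. Topological terms without a prefix refer to the usual topology of $X$.

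\begin{definition}
Let $U \subseteq X$ be open. A layer on $U$ is a dense subset $Z \subseteq U$ together with a topology $\tau$ on $Z$ which is finer than the usual one, such that $(Z,\tau)$ is a countable union of open subspaces which are Cantor sets. A tile is a $\tau$-compact, $\tau$-open subset of $Z$.
\end{definition}

On a tile, $\tau$ agrees with the usual topology. Non-empty tiles are Cantor sets. The tiles form a basis of $\tau$, and they are closed under finite unions and differences. The topology $\tau$ is second countable. A layer on $U$ restricts to a layer on each open subset of $U$, and every non-empty open subset of $U$ contains a non-empty tile.

An isomorphism from a layer $(Z,\tau)$ on $U$ to a layer $(Z',\tau')$ on $U'$ is a homeomorphism $U \to U'$ which restricts to a homeomorphism $(Z,\tau) \to (Z',\tau')$. For a layer $(Z,\tau)$ on $X$, we write $H(\tau) \subseteq \Homeo(X)$ for its automorphism group.

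\subsection{Approximation by isomorphisms}

We start with a back-and-forth argument.

\begin{lemma}
\label{lem:approx}
Let $(Z,\tau)$ and $(Z',\tau')$ be layers on $U$ and $U'$, let $\varphi \colon U \to U'$ be a homeomorphism, and let $\eps$ be a tolerance on $U$. Then there is an isomorphism of layers $\psi \colon U \to U'$ with $d(\psi(p),\varphi(p)) < \eps(p)$ for all $p \in U$.
\end{lemma}

\begin{proof}
Transporting $\tau$ and $\eps$ by $\varphi$, we may assume that $U = U'$ and $\varphi = \id$.

We first record how to move one Cantor set. Let $V$ be an open set carrying a layer, let $K \subseteq V$ be a Cantor set, and let $Q \subseteq V$ be a compact neighbourhood of $K$. For every $\delta > 0$, there is $\kappa \in \Homeo(X)$ which is the identity outside $Q$, moves points by less than $\delta$, and maps $K$ onto a tile. To see this, use \ref{F:cover} to cover $K$ by the interiors of disjoint discs in $Q$ which meet $K$ and have diameter less than $\delta$. In each disc, use \ref{F:tame} to move the corresponding part of $K$ onto a tile.

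Write $Z = \bigcup_m K_m$ and $Z' = \bigcup_m K'_m$ as unions of tiles. We construct homeomorphisms $\theta_n$ of $X$ which are the identity outside $U$, together with increasing $\tau$-tiles $E_n$, such that $\theta_n(E_n)$ is a $\tau'$-tile and $\theta_{n+1} = \theta_n$ on $E_n$. Start with $\theta_0 \coloneqq \id$ and $E_0 \coloneqq \emptyset$.

For $n = 2m$, choose $\kappa$ as above, supported in $U \setminus \theta_n(E_n)$, which maps $\theta_n(K_m \setminus E_n)$ onto a $\tau'$-tile. Set $\theta_{n+1} \coloneqq \kappa \theta_n$ and $E_{n+1} \coloneqq E_n \cup K_m$. For $n = 2m+1$, choose $\kappa$, supported in $U \setminus E_n$, which maps $\theta_n^{-1}(K'_m) \setminus E_n$ onto a $\tau$-tile $E$. Set $\theta_{n+1} \coloneqq \theta_n \kappa^{-1}$ and $E_{n+1} \coloneqq E_n \cup E$, so that $\theta_{n+1}(E_{n+1}) \supseteq K'_m$. If the set to be moved is empty, we take $\kappa = \id$.

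In both cases, the compact set $Q$ is fixed before $\delta$. So by taking $\delta$ small, we can achieve
\[
 \rho(\theta_{n+1},\theta_n) \leq 2^{-n} \qquad \text{and} \qquad d(\theta_{n+1}(p),\theta_n(p)) \leq 2^{-n-2} \eps(p) \quad \text{for all } p \in U.
\]
Then $\theta_n$ converges to some $\theta \in \Homeo(X)$, which is the identity outside $U$ and moves each $p \in U$ by less than $\eps(p)$. It maps each tile $E_n$ onto a tile, and we have $\bigcup_n E_n = Z$ and $\bigcup_n \theta(E_n) = Z'$. Hence $\psi \coloneqq \theta \vert_U$ is an isomorphism of layers.
\end{proof}

For the rest of this section, fix a layer $(Z,\tau)$ on $X$. We need two kinds of sets along which automorphisms can be glued.

\begin{definition}
A block is a subset of $Z$ which is closed in $X$ and $\tau$-open. An open set $V \subseteq X$ is clean if $V \cap Z$ is $\tau$-closed.
\end{definition}

Tiles are blocks, and finite unions of blocks are blocks. Finite intersections of clean sets are clean. If $V$ is clean and $F$ is a block, then $V \setminus F$ is clean. Both notions are preserved by $H(\tau)$.

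\begin{lemma}
\label{lem:clean}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
    \item $X$ has a countable basis consisting of clean sets.
    \item Every compact set $T \subseteq X$ which is contained in $Z$ is contained in a block.
    \item Let $V$ be clean, and let $\theta$ be an automorphism of the restricted layer on $V$ with $d(\theta(p),p) \leq \dist(p, X \setminus V)$ for all $p \in V$. Then the extension of $\theta$ by the identity lies in $H(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An open set whose boundary misses $Z$ is clean, so (i) follows from \ref{F:dim}. For (ii), write $Z = \bigcup_{m \geq 1} K_m$ as a union of tiles. Choose tiles $K'_m \supseteq T \cap K_m$ all of whose points lie within distance $1/m$ of $T$. The union of the $K'_m$ contains $T$ and is $\tau$-open. It is closed, because the $K'_m$ are compact and can only accumulate at points of $T$. In (iii), the estimate shows that the extension is a continuous bijection of $X$, hence a homeomorphism. It preserves $\tau$ because $Z \cap V$ and $Z \setminus V$ are both $\tau$-open.
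\end{proof}

\subsection{Moving fixed points into the layer}

In general, a small perturbation cannot remove the fixed points of a homeomorphism. The following lemma shows that it can move them into $Z$.

\begin{lemma}
\label{lem:pin}
Let $\varphi \in H(\tau)$, let $V$ be clean, and let $\eps$ be a tolerance on $V$. There is $\theta \in H(\tau)$ which is the identity outside $V$, satisfies $d(\theta(p),p) < \eps(p)$ for all $p \in V$, and has the property that all fixed points of $\theta \varphi$ in $V$ lie in $Z$.
\end{lemma}

\begin{proof}
The sets $U \coloneqq V \cap \varphi^{-1}(V)$ and $U' \coloneqq \varphi(U) \subseteq V$ are clean. Define a tolerance on $U$ by
\[
 \eta(p) \coloneqq \min \{ \eps(\varphi(p)), \, \dist(\varphi(p), X \setminus U') \}.
\]
It suffices to find an isomorphism of layers $\psi \colon U \to U'$ with $d(\psi(p),\varphi(p)) < \eta(p)$ for all $p \in U$, all of whose fixed points lie in $Z$. Indeed, let $\theta$ be $\psi \varphi^{-1}$ on $U'$ and the identity elsewhere. Then $\theta \in H(\tau)$ by Lemma~\ref{lem:clean}~(iii). If $p \in V$ is fixed by $\theta\varphi$, then $\varphi(p) = \theta^{-1}(p) \in V$. Hence $p \in U$ and $\psi(p) = p$, so that $p \in Z$.

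We construct $\psi$ in three steps. First, by \ref{F:smooth}, choose a diffeomorphism $\psi_1 \colon U \to U'$ within $\eta/3$ of $\varphi$ whose fixed points are hyperbolic. Its set $\Sigma$ of fixed points is closed and discrete in $U$. Choose pairwise disjoint open neighbourhoods $N_y \subseteq U \cap U'$ of the points $y \in \Sigma$, forming a locally finite family in $U$, such that the diameter of $N_y$ is less than $\inf_{N_y} \eta/3$. If $\Sigma$ is infinite, we also require these diameters to tend to zero. Then choose discs $D_y$, with $y$ in the interior of $D_y$, such that $D_y \cup \psi_1(D_y) \cup \psi_1^{-1}(D_y) \subseteq N_y$.

Secondly, we place a tile through each fixed point. Fix $y \in \Sigma$, and take $g = \psi_1^{\pm 1}$ and $W$ as in \ref{F:stable}, with $W$ in the interior of $D_y$. Choose a Cantor set $P \subseteq W \setminus \{y\}$, and put
\[
 C_y \coloneqq \{y\} \cup \bigcup_{n \geq 0} g^n(P).
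\]
This set is compact, has no isolated points, and is zero-dimensional by \ref{F:dim}. So it is a Cantor set. We have $C_y \setminus P \subseteq g(C_y) \subseteq C_y$. Hence $g$ maps all sufficiently small clopen neighbourhoods of $y$ in $C_y$ onto clopen neighbourhoods of $y$ in $C_y$. It follows that there is a clopen set $C'_y \subseteq C_y$ containing $y$ such that $\psi_1(C'_y)$ is a clopen subset of $C_y$.

By \ref{F:tame}, there is $\kappa \in \Homeo(X)$ which is the identity outside the discs $D_y$, preserves each of them, and maps each $C_y$ onto a tile. Put $\psi_2 \coloneqq \kappa \psi_1 \kappa^{-1} \colon U \to U'$. If $\psi_2(p) \neq \psi_1(p)$, then $p$, $\psi_1(p)$ and $\psi_2(p)$ lie in a common $N_y$. Thus $\psi_2$ is within $\eta/3$ of $\psi_1$. The set $F \coloneqq \bigcup_y \kappa(C'_y)$ is closed in $U$ and contains all fixed points of $\psi_2$. It is a union of tiles, each of which is mapped by $\psi_2$ onto a tile. So $F$ and $\psi_2(F)$ are $\tau$-open subsets of $Z$, and $\psi_2$ is a $\tau$-homeomorphism between them.

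Thirdly, apply Lemma~\ref{lem:approx} to $\psi_2 \colon U \setminus F \to U' \setminus \psi_2(F)$ with the tolerance
\[
 p \mapsto \min \{ \eta(p)/3, \, d(\psi_2(p),p), \, \dist(p,F) \}.
\]
Extend the resulting map by $\psi_2$ on $F$, and call the extension $\psi$. It is within $\eta$ of $\varphi$, and it has no fixed point outside $F$, by the second term in the tolerance. By the third term, $\psi$ is a continuous bijection $U \to U'$, hence a homeomorphism by invariance of domain. Finally, $\psi$ restricts to $\tau$-homeomorphisms on the two $\tau$-open sets $F$ and $Z \cap (U \setminus F)$, and their images are $\tau$-open and cover $Z \cap U'$. So $\psi$ is an isomorphism of layers.
\end{proof}

\subsection{Enlarging free actions}

Let $G \subseteq H(\tau)$ be a countable subgroup. By a word we mean an expression
\begin{equation}
\label{e:word}
 w = (t^{s_n} g_n) \dotsm (t^{s_1} g_1), \qquad n \geq 1, \quad g_i \in G, \quad s_i \in \{\pm 1\}, \quad s_n = 1,
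\end{equation}
where $t$ is a variable. For $h \in \Homeo(X)$, let $w(h)$ be the result of substituting $h$ for $t$. Given a tuple $\mathbf{p} = (p_0, \dotsc, p_n) \in X^{n+1}$ and $1 \leq i \leq n$, we set
\[
 (q_i(\mathbf{p}), r_i(\mathbf{p})) \coloneqq
 \begin{cases}
  (g_i(p_{i-1}), \, p_i) & \text{if } s_i = 1, \\
  (p_i, \, g_i(p_{i-1})) & \text{if } s_i = -1.
 \end{cases}
\]
We call $\mathbf{p}$ the $h$-trajectory of $p_0$ if $p_i = h^{s_i} g_i(p_{i-1})$ for all $i$. Equivalently, $h(q_i(\mathbf{p})) = r_i(\mathbf{p})$ for all $i$. In this case, $p_n = w(h)(p_0)$.

An open set $V$ is called simple for $(w,h)$ if $r_i(\mathbf{p}) \notin \overline{V}$ whenever $i < n$ and $\mathbf{p}$ is the $h$-trajectory of a point of $\overline{V}$. By compactness, this is an open condition on $h$. Suppose that it holds and that $\theta \in \Homeo(X)$ is the identity outside $V$. Then replacing $h$ by $\theta h$ only changes the last step of the trajectories starting in $V$. Hence
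\begin{equation}
\label{e:local}
 w(\theta h) = \theta \circ w(h) \quad \text{on } V.
\end{equation}

For a continuous function $\eps \colon X \to [0,\infty)$, we consider the closed set
\[
 B(h,\eps) \coloneqq \{ k \in \Homeo(X) \colon d(k(q),h(q)) \leq \eps(q) \text{ for all } q \in X \}.
\]

\begin{lemma}
\label{lem:persist}
Let $h \in H(\tau)$, let $w$ be a word, and let $L \subseteq X$ be compact and non-empty. Assume that all fixed points of $w(h)$ in $L$ lie in $Z$. Then there is a continuous function $\zeta \colon X \to [0,\infty)$, whose zero set is contained in $Z$, such that for every $k \in B(h,\zeta)$, all fixed points of $w(k)$ in $L$ lie in $Z$.
\end{lemma}

\begin{proof}
Let $Q$ be the compact set of all $\mathbf{p} \in X^{n+1}$ with $p_0 = p_n \in L$. For $\mathbf{p} \in Q$ and $q \in X$, set
\[
 \Delta(\mathbf{p}) \coloneqq \max_i d \big( h(q_i(\mathbf{p})), r_i(\mathbf{p}) \big), \qquad \zeta(q) \coloneqq \frac{1}{2} \min_{\mathbf{p} \in Q, \, 1 \leq i \leq n} \Big( \Delta(\mathbf{p}) + d(q,q_i(\mathbf{p})) \Big).
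\]
The zeros of $\Delta$ are the $h$-trajectories of the fixed points of $w(h)$ in $L$. These trajectories lie in $Z$, since $Z$ is invariant under $G$ and $h$. Thus $\zeta$ is continuous and its zero set lies in $Z$.

Now let $k \in B(h,\zeta)$, and let $\mathbf{p} \in Q$ be the $k$-trajectory of a fixed point of $w(k)$ in $L$. For every $i$, we have
\[
 d \big( h(q_i(\mathbf{p})), r_i(\mathbf{p}) \big) = d \big( h(q_i(\mathbf{p})), k(q_i(\mathbf{p})) \big) \leq \zeta(q_i(\mathbf{p})) \leq \Delta(\mathbf{p})/2.
\]
Therefore $\Delta(\mathbf{p}) = 0$, and so $p_0 \in Z$.
\end{proof}

We are now ready for the main result of this section.

\begin{proposition}
\label{prop:free}
Let $(Z,\tau)$ be a layer on $X$, and let $G \subseteq H(\tau)$ be a countable group which acts freely on $X \setminus Z$. For all $z, z' \in Z$, there is $h \in H(\tau)$ with $h(z) = z'$ such that the group generated by $G$ and $h$ acts freely on $X \setminus Z$.
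\end{proposition}

\begin{proof}
Write $Z = \bigcup_m K_m$ as a union of tiles. Fix a countable basis of clean sets. Consider the triples $(w,V,L)$, where $w$ is a word, $V$ belongs to the basis, and $L \subseteq V$ is the closure of a non-empty member of the basis. List them as $(w_m,V_m,L_m)_{m \geq 0}$, each triple occurring infinitely often. We construct $h_m \in H(\tau)$ and continuous functions $\eps_m \colon X \to [0,\infty)$ whose zero sets $F_m$ are blocks, such that the sets $B_m \coloneqq B(h_m,\eps_m)$ decrease.

To start, choose tiles $K \ni z$ and $K' \ni z'$. By \ref{F:tame}, there is $\varphi \in \Homeo(X)$ with $\varphi(K) = K'$ and $\varphi(z) = z'$. Apply Lemma~\ref{lem:approx} to $\varphi \colon X \setminus K \to X \setminus K'$ with the tolerance $\dist(\cdot,K)$, and extend the result by $\varphi$ on $K$. This gives $h_0 \in H(\tau)$ with $h_0(z) = z'$. Put $\eps_0 \coloneqq \dist(\cdot,K)$.

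Suppose that $h_m$ and $\eps_m$ have been constructed. If $V_m$ is not simple for $(w_m,h_m)$, put $h_{m+1} \coloneqq h_m$ and $\zeta \coloneqq 1$. Otherwise, apply Lemma~\ref{lem:pin} to $w_m(h_m)$, the clean set $V_m \setminus h_m(F_m)$ and the tolerance $\frac{1}{2} \eps_m \circ h_m^{-1}$. With the resulting $\theta$, put $h_{m+1} \coloneqq \theta h_m$. By \eqref{e:local}, and because $h_m(F_m) \subseteq Z$, all fixed points of $w_m(h_{m+1})$ in $V_m$ lie in $Z$. Let $\zeta$ be the function given by Lemma~\ref{lem:persist} for $h_{m+1}$, $w_m$ and $L_m$.

In both cases, $h_{m+1} \in B(h_m,\eps_m/2)$. By Lemma~\ref{lem:clean}~(ii), there is a block $F_{m+1}$ which contains $F_m$, $K_m$, $h_{m+1}^{-1}(K_m)$ and the zero set of $\zeta$. Define
\[
 \eps_{m+1} \coloneqq \min \{ \eps_m/2, \, \zeta, \, \dist(\cdot,F_{m+1}), \, \delta \},
\]
where the constant $\delta > 0$ is so small that $B_{m+1}$ has $\rho$-diameter at most $2^{-m}$. The zero set of $\eps_{m+1}$ is $F_{m+1}$, and $B_{m+1} \subseteq B_m \cap B(h_{m+1},\zeta)$. This completes the construction.

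By completeness, $\bigcap_m B_m$ consists of a single homeomorphism $h$, and $h_m \to h$. We have $h = h_m$ on $F_m$. In particular, $h(z) = z'$, and both $h(K_m) = h_{m+1}(K_m)$ and $h^{-1}(K_m) = h_{m+1}^{-1}(K_m)$ are tiles for every $m$. Hence $h \in H(\tau)$.

Assume for a contradiction that the group generated by $G$ and $h$ does not act freely on $X \setminus Z$. Then there is a non-trivial element $w$ of the free product $G * \langle t \rangle$ such that $w(h)$ fixes a point $p \notin Z$. Choose $w$ so that the number $n$ of letters $t^{\pm 1}$ in its reduced form is minimal. We have $n \geq 1$, since $G$ acts freely on $X \setminus Z$. The set $X \setminus Z$ is invariant under $G$ and $h$, so we may replace $w$ by its inverse or by a conjugate. Thus we may assume that $w$ has the form \eqref{e:word}. By minimality of $n$, this expression is reduced, i.e., $g_{i+1} \neq 1$ whenever $s_{i+1} = -s_i$.

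Let $\mathbf{p}$ be the $h$-trajectory of $p$. All its points lie outside $Z$. We claim that $r_i(\mathbf{p}) \neq p$ for $i < n$. Suppose that $r_i(\mathbf{p}) = p$. If $s_i = 1$, then $p_i = p$, so the reduced subword $(t^{s_i} g_i) \dotsm (t^{s_1} g_1)$, evaluated at $h$, fixes $p$. This contradicts minimality. If $s_i = -1$, then $p_i = h^{-1}(p) = g_n(p_{n-1})$. So the subword
\[
 g_n (t^{s_{n-1}} g_{n-1}) \dotsm (t^{s_{i+1}} g_{i+1}),
\]
evaluated at $h$, fixes $p_i$. This subword is non-trivial because $w$ is reduced; for $i = n-1$, it is the element $g_n \neq 1$. Again, this contradicts minimality. This proves our claim.

By the claim and continuity, there is a triple $(w,V,L)$ in our list such that $p \in L$ and $V$ is simple for $(w,h)$. Then $V$ is simple for $(w,h_m)$ for all large $m$. Choose such an $m$ with $(w_m,V_m,L_m) = (w,V,L)$. Since $h \in B_{m+1}$, the choice of $\zeta$ at that step shows that all fixed points of $w(h)$ in $L$ lie in $Z$. This contradicts $p \notin Z$.
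\end{proof}

\section{Hereditary separability}
\label{s:HS}

We continue to write $X = S^2$. Freeness of the action outside the layer is what allows us to add a new orbit to the layer, with prescribed closure properties.

\begin{lemma}
\label{lem:orbit}
Let $(Z,\tau)$ be a layer on $X$, and let $G \subseteq H(\tau)$ be a countable group which acts freely on $X \setminus Z$. Let $x \in X \setminus Z$, and let $\cA$ be a countable family of subsets of $Z$. Then there is a topology $\tau'$ on $Z' \coloneqq Z \cup Gx$ with the following properties.
\begin{enumerate}[label=(\roman*)]
    \item $(Z',\tau')$ is a layer which contains $(Z,\tau)$ as an open subspace, and $G \subseteq H(\tau')$.
    \item For every $A \in \cA$, each point of $Gx$ in the closure of $A$ lies in the $\tau'$-closure of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\cA$ is $G$-invariant and that $Z \in \cA$. List the members of $\cA$ whose closure contains $x$ as $(A_k)_{k \geq 0}$, each occurring infinitely often. Choose $a_k \in A_k$ such that $d(a_k,x)$ decreases strictly to $0$, and then choose pairwise disjoint tiles $P_k \ni a_k$ which converge to $x$. Put $P \coloneqq \bigcup_k P_k$ and $C \coloneqq P \cup \{x\}$. Then $C$ is a Cantor set. The set $P$ is $\tau$-open, and $\tau$ agrees with the usual topology on $P$, because each $P_k$ is open in $P$ for both topologies.

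Equip each $gC$, for $g \in G$, with its usual topology. We have $gC \cap Z = gP$. For $g \neq g'$, freeness gives $gx \neq g'x$, and hence $gC \cap g'C = gP \cap g'P$. So any two of the spaces $(Z,\tau)$ and $gC$, $g \in G$, meet in a set which is open in both, and they induce the same topology on it. Therefore there is a unique topology $\tau'$ on their union $Z'$ in which they are all open subspaces. It clearly satisfies (i).

For (ii), suppose that $gx$ lies in the closure of $A \in \cA$. Then $A_k = g^{-1}A$ for infinitely many $k$. The corresponding points $g a_k \in A$ converge to $gx$ in $gC$, and hence with respect to $\tau'$.
\end{proof}

\begin{theorem}
\label{thm:Kunen}
Assume CH. There is a topology $\tau$ on $X$, finer than the usual one, with the following properties.
\begin{enumerate}[label=(\roman*)]
    \item $(X,\tau)$ is covered by open subspaces which are Cantor sets.
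    \item The bijections of $X$ which are homeomorphisms for both topologies act transitively on $X$.
    \item $(X,\tau)$ is hereditarily separable.
\end{enumerate}
\end{theorem}

\begin{proof}
By CH, we can enumerate the points of $X$ as $(x_\alpha)_{\alpha < \omega_1}$ and the countable subsets of $X$ as $(A_\alpha)_{\alpha < \omega_1}$. Choose pairwise disjoint Cantor sets, one in each non-empty member of a countable basis of $X$. Their topological sum is a layer $(Z_0,\tau_0)$. Fix $z_0 \in Z_0$, and let $G_0$ be the trivial group.

We recursively construct layers $(Z_\alpha,\tau_\alpha)$ on $X$ and countable groups $G_\alpha \subseteq H(\tau_\alpha)$, for $\alpha < \omega_1$, such that
\begin{enumerate}[label=(\alph*)]
    \item for $\beta < \alpha$, $(Z_\beta,\tau_\beta)$ is an open subspace of $(Z_\alpha,\tau_\alpha)$, and $G_\beta \subseteq G_\alpha$;
    \item $G_\alpha$ acts freely on $X \setminus Z_\alpha$;
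    \item $x_\alpha \in G_{\alpha+1} z_0$;
    \item if $\beta \leq \alpha$ and $A_\beta \subseteq Z_\alpha$, then every point of $Z_{\alpha+1} \setminus Z_\alpha$ in the closure of $A_\beta$ lies in the $\tau_{\alpha+1}$-closure of $A_\beta$.
\end{enumerate}
Suppose that stage $\alpha$ is complete. If $x_\alpha \in Z_\alpha$, keep the same layer. Otherwise, let $(Z_{\alpha+1},\tau_{\alpha+1})$ be given by Lemma~\ref{lem:orbit}, applied to $G_\alpha$, $x_\alpha$ and the family $\{ A_\beta \colon \beta \leq \alpha, \ A_\beta \subseteq Z_\alpha \}$. In both cases, $G_\alpha$ is contained in $H(\tau_{\alpha+1})$ and acts freely on $X \setminus Z_{\alpha+1}$. Now Proposition~\ref{prop:free} provides $h \in H(\tau_{\alpha+1})$ with $h(z_0) = x_\alpha$, such that the group $G_{\alpha+1}$ generated by $G_\alpha$ and $h$ acts freely on $X \setminus Z_{\alpha+1}$.

At a limit ordinal $\alpha < \omega_1$, let $Z_\alpha$ and $G_\alpha$ be the unions of the previous sets and groups, and let $\tau_\alpha$ be generated by the previous topologies. As $\alpha$ is countable, we obtain a layer and a countable group. Each $g \in G_\beta$ preserves $\tau_\gamma$ for all $\beta \leq \gamma < \alpha$, so it preserves $\tau_\alpha$. If $g \neq 1$, then its fixed points lie in $Z_\beta \subseteq Z_\alpha$. This completes the recursion.

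By (c), we have $X = \bigcup_\alpha Z_\alpha$. Let $\tau$ be generated by all the $\tau_\alpha$. Then (i) is clear. The group $\bigcup_\alpha G_\alpha$ preserves $\tau$ and is transitive by (c), which gives (ii).

Let us prove (iii). Given $Y \subseteq X$, choose a countable set $A_\beta \subseteq Y$ which is dense in $Y$ for the usual topology. Choose $\gamma \geq \beta$ with $A_\beta \subseteq Z_\gamma$. Every $y \in Y \setminus Z_\gamma$ belongs to $Z_{\alpha+1} \setminus Z_\alpha$ for some $\alpha \geq \gamma$, so it lies in the $\tau$-closure of $A_\beta$ by (d). The remaining part $Y \cap Z_\gamma$ is $\tau$-separable, because $\tau_\gamma$ is second countable. Hence $Y$ is $\tau$-separable.
\end{proof}

\begin{theorem}
\label{thm:HS}
Assume CH. There is a homogeneous, hereditarily separable $2$-manifold in which every point has exactly one twin.
\end{theorem}

\begin{proof}
Let $\tau$ be as in Theorem~\ref{thm:Kunen}, and let $\cS$ consist of the functions $1_K$, where $K \subseteq X$ is $\tau$-compact and $\tau$-open. These sets $K$ form a basis of $\tau$ and are closed under symmetric differences. For the usual topology, they are compact and zero-dimensional, hence nowhere dense. So we can form $M \coloneqq M(\cS)$.

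Fix $x \in X$. If $x \notin K$, then $[1_K]_x = 0$ because $K$ is closed. If $x \in K \cap K'$, then the symmetric difference of $K$ and $K'$ is closed and misses $x$, so that $[1_K]_x = [1_{K'}]_x \neq 0$. Thus every stalk has exactly two elements. Every map as in Theorem~\ref{thm:Kunen}~(ii) is a symmetry of $\cS$. By Lemma~\ref{lem:germs}, $M$ is a homogeneous $2$-manifold in which every point has exactly one twin.

The zero germs form a subspace of $M$ which is homeomorphic to $S^2$. The non-zero germs also project bijectively onto $X$, and under this bijection, the trace of a basic open set $\sigma_{1_K}(U)$ corresponds to $K \cap U$. So they form a subspace which is homeomorphic to $(X,\tau)$. Hence $M$ is the union of two hereditarily separable subspaces, and it is therefore hereditarily separable.
\end{proof}

\begin{remark}
\normalfont
The argument does not carry over to the line. A Cantor set in $\Rz$ has both one-sided and two-sided limit points, and homeomorphisms of $\Rz$ preserve this distinction. Hence no topology on $\Rz$ which is finer than the usual one has properties (i) and (ii) of Theorem~\ref{thm:Kunen}.
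\end{remark}

\section{Examples}
\label{s:Ex}

\subsection{Comparison with the everywhere doubled line}

\begin{example}
\normalfont
Let $\cS_0$ be the group of finitely supported functions $\Rz \to \Fz_2$. Then $M(\cS_0)$ is the everywhere doubled line of \cite{BG}. Its non-zero germs form an uncountable closed discrete set $Y$. They are the germs $e_0(x)$ from \S~\ref{s:Closed}, so $M(\cS_0)$ is an open submanifold of the manifold $M$ from Theorem~\ref{thm:closed}. The set $Y$ is still discrete in $M$, but it is no longer closed, since every $e_1(x)$ lies in its closure. In particular, $M$ is not hereditarily separable.
\end{example}

\subsection{Higher dimensions}

If $N$ is a Hausdorff manifold and $M$ is a homogeneous manifold, then $M \times N$ is homogeneous. The twins of $(m,p)$ in $M \times N$ are the points $(m',p)$, where $m'$ is a twin of $m$. The following completes the proofs of Theorems~\ref{thm:A} and \ref{thm:B}.

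\begin{corollary}
\label{cor:products}
Let $k \geq 1$.
\begin{enumerate}[label=(\roman*)]
    \item If $M$ is as in Theorem~\ref{thm:closed}, then every closed discrete subset of $M \times S^k$ is countable.
    \item If $M$ is as in Theorem~\ref{thm:HS}, then $M \times S^k$ is hereditarily separable.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $Y \subseteq M \times S^k$ be uncountable. Either some fibre $\{m\} \times S^k$ contains infinitely many points of $Y$, or the projection of $Y$ to $M$ is uncountable. In both cases, $Y$ contains a sequence of pairwise distinct points whose first coordinates converge. By compactness of $S^k$, a subsequence converges. So $Y$ is not closed and discrete.

For (ii), let $Y \subseteq M \times S^k$ be arbitrary. For each member $O$ of a countable basis of $S^k$, choose a countable set $Y_O \subseteq Y \cap (M \times O)$ whose projection to $M$ is dense in the projection of $Y \cap (M \times O)$. The union of the sets $Y_O$ is countable and dense in $Y$.
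\end{proof}

Baillif \cite{Bai} proves that under $\mathrm{MA}(\omega_1)$, there is no hereditarily separable manifold in which every point has a twin. This yields Corollary~\ref{cor:C}.

\begin{corollary}
\label{cor:independent}
Let $n \geq 2$. If ZFC is consistent, then it neither proves nor refutes that there is a homogeneous non-Hausdorff $n$-manifold without an uncountable discrete subset.
\end{corollary}

\begin{proof}
Under CH, such a manifold exists by Theorem~\ref{thm:B} and Lemma~\ref{lem:spread}. In a homogeneous non-Hausdorff manifold, every point has a twin. So under $\mathrm{MA}(\omega_1)$, no such manifold exists, by Lemma~\ref{lem:spread} and Baillif's theorem. Each of CH and $\mathrm{MA}(\omega_1)$ is consistent relative to ZFC.
\end{proof}

\begin{questions}
Our constructions leave the following two refinements open.
\begin{enumerate}[label=(\Roman*)]
    \item Is it consistent that there is a homogeneous, hereditarily separable, non-Hausdorff manifold of dimension one?
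    \item Is there, in ZFC, a homogeneous manifold in which every point has exactly one twin and every closed discrete subset is countable?
\end{enumerate}
\end{questions}

\begin{thebibliography}{99}

\bibitem{Bai} M. \textsc{Baillif}, \emph{On non-Hausdorff manifolds}, preprint, arXiv:2502.17707 (fifth version).

\bibitem{BG} M. \textsc{Baillif} and A. \textsc{Gabard}, \emph{Manifolds: Hausdorffness versus homogeneity}, Proc. Amer. Math. Soc. \emph{136} (2008), no. 3, 1105--1111.

\bibitem{CFP} J. W. \textsc{Cannon}, W. J. \textsc{Floyd} and W. R. \textsc{Parry}, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \emph{42} (1996), 215--256.

\bibitem{vD} E. K. \textsc{van Douwen}, \emph{A technique for constructing honest locally compact submetrizable examples}, Topology Appl. \emph{47} (1992), 179--201.

\bibitem{Eng} R. \textsc{Engelking}, \emph{Dimension theory}, North-Holland, Amsterdam, 1978.

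\bibitem{GGG} P. \textsc{Gartside}, D. \textsc{Gauld} and S. \textsc{Greenwood}, \emph{Homogeneous and inhomogeneous manifolds}, Proc. Amer. Math. Soc. \emph{136} (2008), 3363--3373.

\bibitem{Gau} D. \textsc{Gauld}, \emph{Non-metrisable manifolds}, Springer, Singapore, 2014.

\bibitem{HR} A. \textsc{Haefliger} and G. \textsc{Reeb}, \emph{Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan}, Enseign. Math. (2) \emph{3} (1957), 107--125.

\bibitem{Haj} P. \textsc{Hajicek}, \emph{Causality in non-Hausdorff space-times}, Comm. Math. Phys. \emph{21} (1971), 75--84.

\bibitem{Hir} M. W. \textsc{Hirsch}, \emph{Differential topology}, Grad. Texts in Math., 33, Springer, New York, 1976.

\bibitem{JKR} I. \textsc{Juh\'asz}, K. \textsc{Kunen} and M. E. \textsc{Rudin}, \emph{Two more hereditarily separable non-Lindel\"of spaces}, Canad. J. Math. \emph{28} (1976), 998--1005.

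\bibitem{KH} A. \textsc{Katok} and B. \textsc{Hasselblatt}, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem{Moi} E. E. \textsc{Moise}, \emph{Geometric topology in dimensions 2 and 3}, Grad. Texts in Math., 47, Springer, New York, 1977.

\bibitem{Mun} J. \textsc{Munkres}, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. (2) \emph{72} (1960), 521--554.

\bibitem{OC} D. \textsc{O'Connell}, \emph{Non-Hausdorff manifolds via adjunction spaces}, arXiv:2011.12495.

\bibitem{RZ} M. E. \textsc{Rudin} and P. \textsc{Zenor}, \emph{A perfectly normal nonmetrizable manifold}, Houston J. Math. \emph{2} (1976), 129--134.

\bibitem{Sze} Z. \textsc{Szentmikl\'ossy}, \emph{S-spaces and L-spaces under Martin's axiom}, Topology, Vol. II (Budapest, 1978), 1139--1145, Colloq. Math. Soc. J\'anos Bolyai, 23, North-Holland, Amsterdam, 1980.

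\bibitem{dlVK} R. \textsc{de la Vega} and K. \textsc{Kunen}, \emph{A compact homogeneous S-space}, Topology Appl. \emph{136} (2004), 123--127.

\end{thebibliography}

\end{document}
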